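# Short proofs of two theorems on toric descent over geometric global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambardella and Nguyễn Mạnh Linh proved two theorems over finite extensions of $\mathbf C((t))(s)$ and $\mathbf C((s,t))$. Quasi-trivial torsors and the Brauer–Manin obstruction detect rational points on a large class of homogeneous spaces, and toric descent is idempotent when the geometric Picard group is finitely generated. We give short proofs of both theorems in full. Kummer theory replaces the structure theory of adelic spaces of tori, and Weil restriction replaces extended types and descent types.

## 1. Introduction

Throughout, $K$ is a *geometric global field*, that is, one of the following:

- (a) the function field of a smooth projective geometrically integral curve $C$ over $\mathbf C((t))$;
- (b) a finite extension of $\mathbf C((s,t))$. In this case $C$ is the punctured spectrum of the integral closure of $\mathbf C[[s,t]]$ in $K$.

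The places $v$ of $K$ are the closed points of $C$. For a $K$-variety $X$, let $X(\mathbf A)$ be the corresponding set of adelic points, and put $\bar X=X\times_K\bar K$.

The local invariants $\operatorname{inv}_v:\operatorname{Br}K_v\to\mathbf Q/\mathbf Z$ sum to zero on $\operatorname{Br}K$ ([CTH, Prop. 2.1], [Iz19, Thm. 1.6]). They define the Brauer–Manin pairing $\langle x,\alpha\rangle=\sum_v\operatorname{inv}_v\alpha(x_v)$. Let $\operatorname{Br}_1X=\ker(\operatorname{Br}X\to\operatorname{Br}\bar X)$, and let $\text{Б}(X)\subseteq\operatorname{Br}_1X$ consist of the classes that become constant over every $K_v$. For $B\in\{\text{Б},\operatorname{Br}_1\}$, write $X(\mathbf A)^B$ for the set of adelic points orthogonal to $B(X)$.

A torus is *quasi-trivial* if it is a product of tori $R_{L/K}\mathbf G_m$. A *quasi-trivial torsor* is a torsor under such a torus. The *twists* of a torsor $Z\to X$ under a commutative group $M$ are the torsors $Z^\sigma\to X$, for $\sigma\in H^1(K,M)$. A point $x\in X(\mathbf A)$ belongs to

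- $X(\mathbf A)^{\rm tor}$ if, for every torsor $Z\to X$ under a torus, it lifts to $Z^\sigma(\mathbf A)$ for some $\sigma$;
- $X(\mathbf A)^{\rm mult}$ if the same holds for all groups of multiplicative type;
- $X(\mathbf A)^{\rm tor,tor}$ if, for every torsor $Z\to X$ under a torus, it lifts to $Z^\sigma(\mathbf A)^{\rm tor}$ for some $\sigma$;
- $X(\mathbf A)^{{\rm qt},B}$ if it lifts to $Y(\mathbf A)^B$ for every quasi-trivial torsor $Y\to X$.

These sets are functorial in $X$, by pulling back torsors.

For a linear group $H$, let $H^{\rm ssu}$ be the kernel of the map from $H^\circ$ to its largest toric quotient. It is an extension of a semisimple group $H^{\rm ss}$ by a unipotent group, so it is connected and has no nontrivial characters. Put $H^{\rm torf}=H/H^{\rm ssu}$.

**Theorem A.** *Let $X$ be a homogeneous space of a connected linear $K$-group $G$, with geometric stabiliser $\bar H$. Assume either that $G^{\rm ss}$ is simply connected and $\bar H^{\rm torf}$ is commutative, or that $\bar H$ is connected. If $X(\mathbf A)^{{\rm qt},\text{Б}}\ne\varnothing$, then $X(K)\neq\varnothing$.*

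**Theorem B.** *Let $X$ be a smooth geometrically integral $K$-variety with $\operatorname{Pic}\bar X$ finitely generated. Then*
$$X(\mathbf A)^{\rm tor,tor}=X(\mathbf A)^{\rm tor}=X(\mathbf A)^{\rm mult}=X(\mathbf A)^{{\rm qt},\operatorname{Br}_1}.$$

### Previous work

Over number fields, the models for these statements are the theorems of Sansuc [Sa] and Borovoi [Bo] on homogeneous spaces, and Cao's theorem [Ca] on iterated descent.

Over geometric global fields, principal homogeneous spaces were treated by Colliot-Thélène and Harari [CTH] and by Izquierdo [Iz19]. Izquierdo and Lucchini Arteche [ILA] showed that the Brauer–Manin obstruction is insufficient for general homogeneous spaces. They proved Theorem A under an extra hypothesis at places outside $C$.

Theorems A and B as stated are due to Gambardella and Nguyễn Mạnh Linh [GL]. Theirs are the only earlier proofs I know.

### What is new

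The contribution of this paper is the proofs, which make four simplifications.

1. The proof in [GL] uses the structure theory of $S(\mathbf A)/S(K)$ for a torus $S$ and the Poitou–Tate sequence for tori. These come from [HI] in case (a) and have to be extended to case (b). We use duality for *finite* modules instead. The one structural fact we need is Lemma 1, which follows from the surjectivity of $L^\times/L^{\times nk}\to L^\times/L^{\times n}$.
2. To find a good lift of an adelic point, [GL] constructs an auxiliary torsor of multiplicative type and descends along it. We correct a lift by one explicit translation (Lemma 5).
3. A single lifting statement, Lemma 4, replaces the separate treatments of tori and of varieties with trivial geometric Picard group.
4. Each theorem needs one particular quasi-trivial torsor. In [GL] these torsors come from an arithmetic realisation theorem for extended types, proved with derived categories, and, for Theorem A, from a comparison with descent types and gerbes. We write both torsors down as Weil restrictions, with no arithmetic hypothesis.

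No result of [GL] or [HI] is used. We do keep three ideas from [GL]: killing the Picard group by a quasi-trivial torsor, studying divisible classes on the torus of units, and extending a character in order to apply Poitou–Tate duality. Other borrowed ideas are credited where they occur.

## 2. Tools

### 2.1. Arithmetic input

Let $F$ be a finite commutative $K$-group with Cartier dual $F'$. Let $P(F)$ be the restricted product of the groups $H^1(K_v,F)$ with respect to their unramified subgroups. Let $\text{Ш}(F)$ be the kernel of $H^1(K,F)\to P(F)$, and call the elements of the image *global*. For $\xi\in P(F)$ and $\beta\in H^1(K,F')$, put $(\xi,\beta)=\sum_v\operatorname{inv}_v(\xi_v\cup\beta)$.

We use three published results, all of which predate [GL].

**(PT)** *This pairing induces an exact sequence*
$$H^1(K,F)\to P(F)\to\operatorname{Hom}\bigl(H^1(K,F')/\text{Ш}(F'),\mathbf Q/\mathbf Z\bigr)\to0 .$$

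This is Poitou–Tate duality for finite modules ([Iz16, §2], [Iz19]). The appendix recalls the standard deduction of this form from Artin–Verdier duality.

**(HP)** *If $E$ is a $K$-torsor under a torus and $E(\mathbf A)^{\text{Б}}\neq\varnothing$, then $E(K)\neq\varnothing$.*

See [CTH, Cor. 8.3] and [Iz19, Thm. 4.2].

**(SC)** *Let $N$ be a linear $K$-group with $N=N^{\rm ssu}$ and $N^{\rm ss}$ simply connected. Every homogeneous space of $N$ whose geometric stabiliser satisfies $\bar H=\bar H^{\rm ssu}$ has a $K$-point.*

This is [ILA, Prop. 3.1], a consequence of Serre's Conjecture II and of the equality of period and index over $K$. It is used only for Theorem A.

### 2.2. Tori

We write tori, and their actions on torsors, **additively**. The following facts are standard.

**(T1) Maschke's theorem.** For every homomorphism of tori $\pi:Q\to S$, there are a homomorphism $\psi:S\to Q$ and an integer $d\geq1$ with $\pi\psi\pi=d\pi$. Indeed, on rational character modules the kernel and the image have Galois-stable complements; invert the map on its image and clear denominators. If $\pi$ is surjective, then $\pi\psi=d$.

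**(T2) Hilbert's Theorem 90.** A quasi-trivial torus $Q$ has trivial $H^1$ over $K$, over each $K_v$, and over almost all $\mathcal O_v$. So a $Q$-torsor $Y\to X$ has no nontrivial twists. Moreover, every $x\in X(\mathbf A)$ lifts to $Y(\mathbf A)$, and its lifts form one $Q(\mathbf A)$-orbit.

**(T3) Kummer maps.** For a torus $S$, the Kummer map $\delta_n:S(\mathbf A)\to P(S[n])$ has kernel $nS(\mathbf A)$, because multiplication by $n$ is finite étale on an integral model. If $S$ is quasi-trivial, then $\delta_n$ is surjective by (T2).

**(T4) Weil restriction.** Let $L\subset\bar K$ be finite over $K$, and let $W\to X_L$ be a $\mathbf G_m^r$-torsor. Then $Y=R_{X_L/X}W$ is a torsor over $X$ under $Q=R_{L/K}\mathbf G_m^r$. For a $K$-algebra $\Lambda$, a point of $Y(\Lambda)$ is a point of $X(\Lambda)$ together with a lift to $W(\Lambda\otimes_KL)$.

In particular, there is a projection $\bar Y\to W_{\bar K}$ over $\bar X$. If a group $G$ acts on $X$ and $W$ is $G_L$-equivariant, then $Y$ and this projection are equivariant too.

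### 2.3. Units

Let $V$ be a smooth geometrically integral $K$-variety. The group $\bar K[V]^\times/\bar K^\times$ is a lattice; let $S_V$ be the torus with this character group. The homomorphisms $\bar K[V]^\times\to\bar K^\times$ that are the identity on $\bar K^\times$ are the geometric points of a $K$-torsor $E_V$ under $S_V$. Evaluation defines a morphism
$$u_V:V\to E_V,$$
functorial in $V$ [Sk, Lemma 2.4.4]. Over $\bar K$, it is the map to $\mathbf G_m^r$ given by a basis of the units modulo constants.

By Rosenlicht's lemma, a unit on a product of integral $\bar K$-varieties is a product of units on the factors, and a unit on a connected group is a constant times a character. This has three consequences.

**(U1)** If $V$ is a $K$-torsor under a torus $S$, then $S_V=S$ and $u_V$ is an isomorphism.

**(U2)** If a torus $Q$ acts on $V$, then every morphism $h$ from $V$ to a $K$-torsor under a torus $S$ is equivariant for some homomorphism $\pi:Q\to S$. Indeed, the morphism $(q,p)\mapsto h(q+p)-h(p)$ from $Q\times V$ to $S$ vanishes for $q=0$. It is therefore independent of $p$ and a homomorphism in $q$.

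**(U3)** Suppose that $\operatorname{Pic}\bar V=0$, and let $Z\to V$ be a torsor under a torus $T$. Then $\operatorname{Pic}\bar Z=0$, the sequence
$$0\to T\to S_Z\xrightarrow{\rho}S_V\to0$$
is exact, the $\rho$-equivariant map $E_Z\to E_V$ is a $T$-torsor, and
$$Z=V\times_{E_V}E_Z .$$
All of this can be checked over $\bar K$, where $\bar Z\cong\bar V\times\bar T$ and hence $\bar E_Z\cong\bar E_V\times\bar T$. Twisting $Z$ by $\sigma$ twists $E_Z$ by $\sigma$. It does not change $S_Z$ or $\rho$, since $T(\bar K)$ acts trivially on units modulo constants.

## 3. Two arithmetic lemmas

For a torus $S$, put
$$D(S)=\bigcap_{n\ge1}\bigl(S(K)+nS(\mathbf A)\bigr).$$
This subgroup of $S(\mathbf A)$ contains $S(K)$ and is functorial in $S$.

**Lemma 1.** *Let $S$ be a torus split by an extension of degree $e$.*

1. *If $a\in S(\mathbf A)$ and $ka\in D(S)$ for some $k\ge1$, then $ea\in D(S)$.*
2. *$D(S)=S(K)+mD(S)$ for every $m\geq1$.*

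*Proof.* (1) First let $Q=R_{L/K}\mathbf G_m$. We show that $ka\in D(Q)$ implies $a\in D(Q)$.

Fix $n$, and let $\iota:Q[n]\to Q[nk]$ be the inclusion. By Shapiro's lemma, the map
$$\iota':H^1(K,Q[nk]')\to H^1(K,Q[n]')$$
induced by its dual is the reduction map $H^1(L,\mathbf Z/nk)\to H^1(L,\mathbf Z/n)$. Since $L$ contains all roots of unity, this is the projection $L^\times/L^{\times nk}\to L^\times/L^{\times n}$. So $\iota'$ is surjective.

The class $\iota\delta_n(a)=\delta_{nk}(ka)$ is global, because $ka\in D(Q)$. Hence
$$(\delta_n(a),\iota'\beta)=(\iota\delta_n(a),\beta)=0\qquad\text{for all }\beta\in H^1(K,Q[nk]').$$
By (PT), $\delta_n(a)$ is global. As $H^1(K,Q)=0$, it equals $\delta_n(t)$ for some $t\in Q(K)$. Thus $a\in t+nQ(\mathbf A)$, and $a\in D(Q)$ since $n$ was arbitrary.

Now let $L/K$ be an extension of degree $e$ that splits $S$. Multiplication by $e$ factors as the inclusion followed by the norm:
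$$S\to R_{L/K}S_L\cong Q^{\dim S}\to S .$$
The image of $a$ in the middle torus lies in $D(Q^{\dim S})$ by the first case. So $ea\in D(S)$.

(2) Write $a\in D(S)$ as $t+meb$, with $t\in S(K)$ and $b\in S(\mathbf A)$. Then $meb\in D(S)$, so $eb\in D(S)$ by (1). ∎

From now on $X$ is smooth and geometrically integral. We will compare all the sets in Theorem B with the following variant of [ILA, Def. 6.2].

**Definition.** A point $x\in X(\mathbf A)$ is *admissible* if, for every quasi-trivial torsor $Y\to X$, every morphism $h:Y\to E$ to a $K$-torsor under a torus, and every $\alpha\in\operatorname{Br}_1E$, some lift $y\in Y(\mathbf A)$ of $x$ satisfies $\langle h(y),\alpha\rangle=0$. The lift may depend on $h$ and $\alpha$. We write $X(\mathbf A)^{\rm adm}$ for the set of admissible points.

**Lemma 2.** *Let $x$ be admissible, let $Y\to X$ be a torsor under a quasi-trivial torus $Q$, and let $h:Y\to E$ be a morphism to a $K$-torsor under a torus $S$. Then $E(K)\neq\varnothing$, and for every $n\geq 1$ there is a lift $y$ of $x$ with*
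$$h(y)\in nS(\mathbf A)+E(K).$$

*Proof.* For $\alpha\in\text{Б}(E)$, the function $\langle\cdot,\alpha\rangle$ is constant on the nonempty set $E(\mathbf A)$. It vanishes by admissibility, so $E(K)\neq\varnothing$ by (HP).

Identify $E$ with $S$, and let $\pi:Q\to S$ be given by (U2). Let $e$ be the degree of a splitting field of $S$, so that $eH^1(K,S)=0$. Put $m=ne$. The dual $\pi'$ of $\pi:Q[m]\to S[m]$ induces
$$\ell:H^1(K,S[m]')\to H^1(K,Q[m]')/\text{Ш}(Q[m]').$$

Let $\kappa\in H^1(S,S[m])$ be the class of the covering $m:S\to S$. For $\beta\in H^1(K,S[m]')$, the class $\kappa\cup\beta$ lies in $\operatorname{Br}_1S$. Fix a lift $y$ of $x$. For every $q\in Q(\mathbf A)$ we have
$$\langle h(q+y),\kappa\cup\beta\rangle=(\delta_mh(q+y),\beta)=(\delta_m(q),\pi'\beta)+(\delta_mh(y),\beta).\tag{1}$$

If $\ell(\beta)=0$, the first term on the right vanishes for all $q$. Admissibility then forces $(\delta_mh(y),\beta)=0$. So the character $\beta\mapsto-(\delta_mh(y),\beta)$ factors through the image of $\ell$. It extends to the target of $\ell$, since $\mathbf Q/\mathbf Z$ is divisible. By (PT) and (T3), the extension has the form $(\delta_m(q),\cdot)$ for some $q\in Q(\mathbf A)$.

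For this $q$, the expression (1) vanishes for all $\beta$. Replace $y$ by $q+y$. By (PT) again, $\delta_mh(y)$ now comes from a class $c\in H^1(K,S[m])$.

Multiplication by $e$ maps $S[m]$ to $S[n]$, and $e_*\delta_m=\delta_n$. So $\delta_nh(y)$ comes from $e_*c$. The image of $e_*c$ in $H^1(K,S)$ is a multiple of $e$, hence zero. Therefore $e_*c=\delta_n(t)$ for some $t\in S(K)$, and $h(y)\in t+nS(\mathbf A)$. ∎

## 4. Proof of Theorem B

### 4.1. Inclusions valid for every $X$

We first prove, with no assumption on $\operatorname{Pic}\bar X$, that
$$X(\mathbf A)^{\rm tor,tor}\subseteq X(\mathbf A)^{{\rm qt},\operatorname{Br}_1}\subseteq X(\mathbf A)^{\rm adm}\subseteq X(\mathbf A)^{\rm mult}\subseteq X(\mathbf A)^{\rm tor}\subseteq X(\mathbf A)^{\rm adm}.\tag{2}$$
The second and fourth inclusions are immediate from the definitions. For the first and fifth we use a standard device (compare [Ha] and [ILA, Thm. 6.4]).

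**Lemma 3.** *Let $V$ be a $K$-variety and $\alpha\in\operatorname{Br}_1V$. There is a torsor $Z\to V$ under a torus $T$ such that every adelic point of $V$ that lifts to a twist of $Z$ is orthogonal to $\alpha$.*

*Proof.* For some finite $L/K$, the class $\alpha$ dies in $\operatorname{Br}V_L=H^2(V,R_{L/K}\mathbf G_m)$. So $\alpha=\partial[Z]$ for a torsor $Z$ under $T=R_{L/K}\mathbf G_m/\mathbf G_m$. If $(p_v)$ lifts to a twist of $Z$, the classes $[Z](p_v)$ come from one element of $H^1(K,T)$. The classes $\alpha(p_v)$ then come from one element of $\operatorname{Br}K$, so their invariants sum to zero. ∎

**First inclusion.** Let $x\in X(\mathbf A)^{\rm tor,tor}$, and let $Y\to X$ be a quasi-trivial torsor. By (T2), $x$ lifts to $Y(\mathbf A)^{\rm tor}$. This set lies in $Y(\mathbf A)^{\operatorname{Br}_1}$ by Lemma 3.

**Third inclusion.** Let $x$ be admissible, and let $Z\to X$ be a torsor under a group $M$ of multiplicative type. Choose an exact sequence
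$$0\to M\to Q\xrightarrow{\pi}S\to0$$
with $Q$ quasi-trivial, and choose $\psi$ and $d$ with $\pi\psi=d$. Put $Y=Z\times^MQ$, and define $h:Y\to S$ by $h[z,q]=\pi(q)$.

Lemma 2 gives a lift $y$ of $x$ with $h(y)=t+db$, where $t\in S(K)$ and $b\in S(\mathbf A)$. The lift $y-\psi(b)$ is then an adelic point of $h^{-1}(t)=Z\times^M\pi^{-1}(t)$, which is a twist of $Z$.

**Fifth inclusion.** Let $x\in X(\mathbf A)^{\rm tor}$. Take a quasi-trivial $Q$-torsor $Y\to X$, a morphism $h:Y\to E$ to a $K$-torsor under a torus $S$, and $\alpha\in\operatorname{Br}_1E$. By (U2), $h$ is equivariant for a homomorphism $Q\to S$.

Let $Z\to E$ be the $T$-torsor that Lemma 3 attaches to $\alpha$. By (U1) and (U3), $Z=E_Z$ is a $K$-torsor under the extension $S_Z$ of $S$ by $T$. Hence $Y\times_EZ\to X$ is a torsor under $R=Q\times_SS_Z$.

The group $R$ is an extension of $Q$ by $T$. So it is a torus, and $H^1(K,T)\to H^1(K,R)$ is surjective. Thus $x$ lifts to an adelic point $(y,z)$ of $Y\times_EZ^\sigma$ for some $\sigma\in H^1(K,T)$. Since $z$ lifts $h(y)$, we get $\langle h(y),\alpha\rangle=0$.

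This proves (2).

### 4.2. Divisible points

Let $V$ be smooth and geometrically integral with $\operatorname{Pic}\bar V=0$. Call $p\in V(\mathbf A)$ *divisible* if
$$u_V(p)\in D(S_V)+E_V(K).$$

**Lemma 4.** *Let $p\in V(\mathbf A)$ be divisible, and let $Z\to V$ be a torsor under a torus $T$. Then $p$ lifts to a divisible point of some twist of $Z$. Consequently, $p\in V(\mathbf A)^{\rm tor,tor}$.*

*Proof.* We use (U3). Choose $\psi:S_V\to S_Z$ and $m\geq1$ with $\rho\psi=m$. By Lemma 1(2), we can write
$$u_V(p)=ma+c,\qquad a\in D(S_V),\quad c\in E_V(K).$$
The fibre of $E_Z\to E_V$ over $c$ is a $K$-torsor under $T$. After twisting $Z$, which does not change $\rho$, this fibre has a $K$-point $c'$. Then $(p,\ \psi(a)+c')$ is an adelic point of $V\times_{E_V}E_Z=Z$. It is divisible because $\psi(a)\in D(S_Z)$.

Applying this assertion to $V$, and then to the twist of $Z$, gives the last claim. ∎

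**Lemma 5.** *Let $Y\to X$ be a torsor under a quasi-trivial torus $Q$, with $\operatorname{Pic}\bar Y=0$. Every admissible $x\in X(\mathbf A)$ has a divisible lift to $Y$.*

*Proof.* By Lemma 2 we may identify $E_Y$ with $S=S_Y$. Write $u=u_Y$. Let $\pi:Q\to S$ be given by (U2), and let $e$ be the degree of a splitting field of $S$. Choose $\psi$ and $d$ with $\pi\psi\pi=d\pi$, and put
$$\theta=d-\pi\psi\in\operatorname{End}(S).$$

Since $\theta\pi=0$, the element $\theta(u(y))$ is the same for all lifts $y$ of $x$. By Lemma 2 it lies in $S(K)+nS(\mathbf A)$ for every $n$. Hence $\theta(u(y))\in D(S)$.

Now use Lemma 2 to choose a lift $y$ with $u(y)=t+deb$, where $t\in S(K)$ and $b\in S(\mathbf A)$. Then $de\,\theta(b)\in D(S)$, so $e\,\theta(b)\in D(S)$ by Lemma 1(1). Therefore
$$u\bigl(y-e\psi(b)\bigr)=t+deb-e\pi\psi(b)=t+e\,\theta(b)\in D(S).$$
So $y-e\psi(b)$ is a divisible lift of $x$. ∎

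### 4.3. Conclusion

Suppose that $\operatorname{Pic}\bar X$ is finitely generated. Choose generators $\mathcal L_1,\dots,\mathcal L_r$ defined over a finite extension $L/K$. They define a $\mathbf G_m^r$-torsor $W\to X_L$. Let $Y=R_{X_L/X}W$, as in (T4).

The variety $\bar Y$ is open in a vector bundle over $\bar X$, so $\operatorname{Pic}\bar X\to\operatorname{Pic}\bar Y$ is surjective. This map is also zero, because $\bar Y\to\bar X$ factors through $W_{\bar K}$, where every $\mathcal L_i$ becomes trivial. So $\operatorname{Pic}\bar Y=0$.

By Lemmas 5 and 4, every admissible point of $X$ lifts to $Y(\mathbf A)^{\rm tor,tor}$. By functoriality, $X(\mathbf A)^{\rm adm}\subseteq X(\mathbf A)^{\rm tor,tor}$. Hence all the sets in (2) are equal, which proves Theorem B. ∎

## 5. Proof of Theorem A

We follow Borovoi's strategy [Bo], also used in [ILA] and [GL]: enlarge $G$ by a quasi-trivial torus, then fibre over a torsor under a torus. The enlargement is given directly by (T4).

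**Reduction.** Suppose that $\bar H$ is connected. A Levi decomposition gives a central isogeny $\tilde G\to G$ with $\tilde G$ connected and $\tilde G^{\rm ss}$ simply connected. The geometric stabiliser $\tilde H$ in $\tilde G$ is generated by $\tilde H^\circ$ and the central kernel of the isogeny. So $\tilde H^{\rm torf}$ is generated by a torus and a central subgroup, and is commutative (compare [Bo, Lemma 5.2]). We may therefore assume that $G^{\rm ss}$ is simply connected and $\bar H^{\rm torf}$ is commutative. Put $N=G^{\rm ssu}$.

**The torsor.** Choose a finite extension $L/K$ and a point $x_0\in X(L)$, with stabiliser $H\subseteq G_L$. The group $H^{\rm torf}$ is of multiplicative type. After enlarging $L$, there is therefore a homomorphism $\chi:H\to\mathbf G_{m,L}^r$ with kernel $H^{\rm ssu}$. It defines a $G_L$-equivariant torsor
$$W=G_L\times^H\mathbf G_m^r\to G_L/H=X_L.$$
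By (T4), $Y=R_{X_L/X}W$ is a $G$-equivariant torsor over $X$ under a quasi-trivial torus $Q$. So $Y$ is a homogeneous space of $G_1=G\times Q$.

**Its stabilisers.** Let $y_0\in Y(\bar K)$ lie over $x_0$. The group $\bar H$ acts on the fibre of $\bar Y$ over $x_0$ through a homomorphism $\lambda:\bar H\to\bar Q$. The stabiliser of $y_0$ in $\bar G$ is $\ker\lambda$.

Projecting to $W_{\bar K}$ shows that $\ker\lambda\subseteq\ker\chi=\bar H^{\rm ssu}$. Conversely, $\bar H^{\rm ssu}$ maps trivially to every torus, so it lies in both $\ker\lambda$ and $\bar N$. Thus the stabiliser of $y_0$ in $\bar N$ is $\bar H^{\rm ssu}$. Since $N$ is normal in $G_1$, the stabiliser in $\bar N$ of every geometric point of $Y$ is isomorphic to $\bar H^{\rm ssu}$.

**The fibration.** Write $\bar Y=\bar G_1/J$. Units on $\bar N$ are constant, so units on $\bar Y$ are $\bar N$-invariant. Hence $\bar Y$ has the same units as the torus $\bar G_1/\bar NJ$. By (U1), the map $u_Y:Y\to E_Y$ becomes over $\bar K$ the projection
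$$\bar G_1/J\to\bar G_1/\bar NJ.$$
Its geometric fibres are therefore the $\bar N$-orbits.

**The rational point.** Assume that $X(\mathbf A)^{{\rm qt},\text{Б}}\neq\varnothing$. Then $Y(\mathbf A)^{\text{Б}}\neq\varnothing$, and so $E_Y(\mathbf A)^{\text{Б}}\neq\varnothing$. By (HP), there is a point $c\in E_Y(K)$. The fibre $u_Y^{-1}(c)$ is a homogeneous space of $N$ with geometric stabiliser isomorphic to $\bar H^{\rm ssu}$. It has a $K$-point by (SC), and the image of this point lies in $X(K)$. ∎

## Appendix. From Artin–Verdier duality to (PT)

This is the classical argument, included so that the form of (PT) can be checked for both types of field. It uses two facts.

*Local duality* ([CTH, §3], [Iz16, §2]). Each $K_v$ is isomorphic to $\mathbf C((s))((t))$. The groups $H^1(K_v,F)$ and $H^1(K_v,F')$ are finite and dual. When $F$ is unramified at $v$, their unramified subgroups are exact annihilators. Hence $P(F)$ is the Pontryagin dual of the locally compact group $P(F')$.

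*Artin–Verdier duality* ([Iz16, §2] in case (a), [Iz19, Thm. 0.1 of the arXiv version] in case (b)). If $F$ extends to a finite étale group over a nonempty open $U\subseteq C$, then $H^i(U,F')$ and $H_c^{3-i}(U,F)$ are finite and dual. The localisation sequence for $H_c^*$ then gives an exact sequence
$$H^1(U,F)\to\bigoplus_{v\notin U}H^1(K_v,F)\to\operatorname{Hom}(H^1(U,F'),\mathbf Q/\mathbf Z),$$
whose second map is the sum of the local pairings.

The sequence (PT) is a complex by reciprocity. Let $\xi\in P(F)$ be orthogonal to $H^1(K,F')$. Choose a nonempty open $U_0$ on which $F$ and $\xi$ are unramified. For each nonempty open $U\subseteq U_0$, the sequence above gives a class in $H^1(U,F)$ that agrees with $\xi$ outside $U$. This class is unramified on $U_0$, so it lies in the finite group $H^1(U_0,F)$. The sets of such classes are nonempty and finite, and they decrease with $U$. So one class works for all $U$, and $\xi$ is global.

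Finally, the subgroup $H^1(K,F')/\text{Ш}(F')$ of $P(F')$ is discrete, because $H^1(U_0,F')$ is finite. Each of its characters therefore extends to a continuous character of $P(F')$, that is, to an element of $P(F)$. This gives the surjectivity in (PT). ∎

## References

[Bo] M. Borovoi, *The Brauer–Manin obstructions for homogeneous spaces with connected or abelian stabilizer*, J. reine angew. Math. 473 (1996).

[Ca] Y. Cao, *Sous-groupe de Brauer invariant et obstruction de descente itérée*, Algebra Number Theory 14 (2020).

[CTH] J.-L. Colliot-Thélène and D. Harari, *Dualité et principe local-global pour les tores sur une courbe au-dessus de $\mathbf C((t))$*, Proc. London Math. Soc. 110 (2015); arXiv:1404.4315.

[GL] F. Gambardella and Nguyễn Mạnh Linh, *Iterated toric descent obstruction and homogeneous spaces over geometric global fields*, arXiv:2610.41573 (2026).

[Ha] D. Harari, *Groupes algébriques et points rationnels*, Math. Ann. 322 (2002).

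[HI] D. Harari and D. Izquierdo, *L'espace adélique d'un tore sur un corps de fonctions*, Ann. Inst. Fourier 69 (2019); arXiv:1801.01463.

[ILA] D. Izquierdo and G. Lucchini Arteche, *Local-global principles for homogeneous spaces over some two-dimensional geometric global fields*, J. reine angew. Math. 781 (2021); arXiv:2101.08245.

[Iz16] D. Izquierdo, *Théorèmes de dualité pour les corps de fonctions sur des corps locaux supérieurs*, Math. Z. 284 (2016). Section numbers refer to arXiv:1405.2056.

[Iz19] D. Izquierdo, *Dualité et principe local-global pour les anneaux locaux henséliens de dimension 2*, with an appendix by J. Riou, Algebr. Geom. 6 (2019), 148–176; arXiv:1605.01289. Theorems 1.6 and 4.2 are numbered as cited in [ILA].

[Sa] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).

[Sk] A. Skorobogatov, *Torsors and rational points*, Cambridge Tracts in Mathematics 144, Cambridge University Press, 2001.
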